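# A short proof that the orthogonal free quantum group factors are strongly 1-bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brannan and Vergnioux proved that $\mathcal L(\mathbb FO_N)$ is strongly 1-bounded, and hence is not an interpolated free group factor. We deduce this from two short lemmas. The first rests on the fact that at most two noncrossing pairings are invariant under rotation by two steps. The second is an averaging argument. The proof uses no quantum Cayley trees, $L^2$-Betti numbers, Fuglede–Kadison determinants or rank theorem.

## 1. Introduction

Let $N\ge2$. Consider the universal C\*-algebra generated by self-adjoint elements $u_{ij}$, $1\le i,j\le N$, such that the matrix $u=(u_{ij})$ is unitary. Its Haar state $\tau$ is a trace, and $M=\mathcal L(\mathbb FO_N)$ is the von Neumann algebra of its GNS representation.

Let $y=(y_1,\dots,y_m)$ be a self-adjoint tuple in a tracial von Neumann algebra, and let $s$ be a standard free semicircular $m$-tuple free from $y$. The tuple $y$ is *1-bounded* if, for some $C$ and all small $\varepsilon>0$,
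$$\chi(y+\varepsilon s:s)\le(1-m)|\log\varepsilon|+C. \tag{1}$$
Here $\chi$ is Voiculescu's microstates free entropy. A tracial von Neumann algebra is *strongly 1-bounded* if it has a 1-bounded generating tuple with $\chi(y_1)>-\infty$. These notions are due to Jung [J1, Corollary 1.4 and Definition 3.3].

**Theorem.** *For every $N\ge2$, the algebra $\mathcal L(\mathbb FO_N)$ is strongly 1-bounded. Consequently, every finite self-adjoint generating tuple has free entropy dimension $\delta_0\le1$, and $\mathcal L(\mathbb FO_N)$ is not isomorphic to any interpolated free group factor.*

The consequences hold for every strongly 1-bounded algebra [J1, Section 3], so only the first sentence needs proof.

### Previous work

The theorem is due to Brannan and Vergnioux [BV] for $N\ge3$; the case $N=2$ is amenable. Their proof has four parts.

1. The rank theorem of Jung [J2] and Shlyakhtenko [S] reduces (1) to a rank condition and a determinant condition on the derivative of the defining relations.
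2. The rank condition follows from Vergnioux's theorem that the first $L^2$-Betti number of $\mathbb FO_N$ vanishes [Ve2].
3. The determinant condition is the main work. The derivative is expressed through the edge-reversing operator of the quantum Cayley tree, which is reduced to weighted shifts using the structure theory of [Ve1, Ve2].
4. The law of $u_{11}$, computed in [BCZ], provides a generator with finite free entropy.

Three of these parts have since been revisited. Hayes, Jekel and Kunnawalkam Elayavalli [HJK] streamlined the microstates approach to part 1. Kyed, Raum, Vaes and Valvekens [KRVV] developed a tube algebra approach to the $L^2$-Betti numbers in part 2. Elzinga [E] replaced part 4 by an argument using the fundamental character, and extended the theorem to the symplectic case, still relying on part 3. I know of no earlier proof that avoids part 3.

### What is new

The contribution is the proof. The linearization of the relation $u^\top u=1$ is the fixed point equation of the isometry $TY=-uY^\top u$.

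* Lemma 1 computes all moments of $T$ directly. After the zeroth, they are $0,1,0,2,0,2,\dots$. This replaces parts 2 and 3.
* Lemma 2 turns these moments into the required estimate, using one algebraic identity and a Cesàro average. This replaces part 1.

Three ideas have precedents. Traces of rotations on invariant vectors are used in [KRVV] to compute spectral measures in tube algebras. Applying a linearized relation to the conditional expectation of semicircular noise is Shlyakhtenko's method [S]. The use of the character is due to Elzinga [E]. No result of these three papers, or of [BV], is assumed.

Section 2 lists the standard facts we use, and Section 3 is the complete proof. Section 4 contains optional complements, including a direct argument that removes even the inequality $\chi\le\chi^*$.

## 2. Standard facts

**The Haar state.** Let $NC_2(n)$ be the set of noncrossing pairings of $\{1,\dots,n\}$, which is empty for odd $n$. Let $e_a$, for $a\in\{1,\dots,N\}^n$, be the standard basis of $(\mathbb C^N)^{\otimes n}$. For $\pi\in NC_2(n)$, let $\xi_\pi$ be the sum of the $e_a$ over all $a$ that are constant on each pair of $\pi$.

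Our only input from quantum groups is the basic description of the Haar state, due to Woronowicz and Banica ([B]; see [BC, Sections 3–4]).

> **(H)** The vectors $\xi_\pi$, $\pi\in NC_2(n)$, are linearly independent. The orthogonal projection $P$ onto their span has matrix entries $P_{a,b}=\tau(u_{a_1b_1}\cdots u_{a_nb_n})$.

**Free entropy.** Let $y$ and $s$ be as in the introduction. For $t>0$, let $E_t$ be the trace-preserving conditional expectation onto $W^*(y+ts)$, and put
$$r_y(t)=\Big(\sum_i\|s_i-E_t(s_i)\|_2^2\Big)^{1/2}.$$
The conjugate variables of $y+ts$ are $t^{-1}E_t(s_i)$ [Vo, Corollary 3.9]. Its free Fisher information is therefore
$$\Phi^*(y+ts)=\frac{m-r_y(t)^2}{t^2}.$$
The non-microstates free entropy of an $m$-tuple $x$ is defined in [Vo] by
$$\chi^*(x)=\frac m2\log(2\pi e)+\frac12\int_0^\infty\Big(\frac m{1+v}-\Phi^*(x+\sqrt v\,s')\Big)dv,$$
where $s'$ is a standard free semicircular tuple free from $x$.

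Take $x=y+\varepsilon s$. Then $x+\sqrt v\,s'$ has the law of $y+ts$ with $t^2=\varepsilon^2+v$. Since $\int_0^\infty\big(\frac1{1+v}-\frac1{\varepsilon^2+v}\big)dv=\log\varepsilon^2$, we obtain
$$\chi(y+\varepsilon s:s)\le\chi^*(y+\varepsilon s)=\frac m2\log(2\pi e\varepsilon^2)+\int_\varepsilon^\infty r_y(t)^2\,\frac{dt}t. \tag{2}$$
The inequality combines the trivial bound $\chi(x:s)\le\chi(x)$ with the general inequality $\chi(x)\le\chi^*(x)$ of [BCG]. An elementary proof of the latter is in [JP].

## 3. The proof

Let $S=(S_{ij})$ be a matrix whose $N^2$ entries form a standard free semicircular family, free from $M$. Each entry is self-adjoint, and no relation is imposed between $S_{ij}$ and $S_{ji}$. Put $\widetilde M=M*W^*(S_{ij}:i,j)$, and equip $M_N(\widetilde M)$ with the inner product
$$\langle Y,Z\rangle=(\operatorname{Tr}\otimes\tau)(Y^*Z)=\sum_{i,j}\tau(Y_{ij}^*Z_{ij}).$$
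Then $\|u\|_2=\sqrt N$ and $\|S\|_2=N$. The operator norm of $S$ satisfies $\|S\|\le2N$.

Define a linear map $T$ on $M_N(\widetilde M)$ by
$$TY=-uY^\top u,\qquad\text{where } (Y^\top)_{ij}=Y_{ji}.$$
It preserves the inner product, because transposition permutes the entries and $u$ is unitary.

**Lemma 1.** *The number $\langle S,T^nS\rangle$ equals $0$ for odd $n$, equals $1$ for $n=2$, and equals $2$ for even $n\ge4$. Consequently, the averages $A_n=\frac1n\sum_{j=0}^{n-1}T^jS$ satisfy*
$$\|A_n\|_2^2\le1+N^2/n. \tag{3}$$

*Proof.* In coordinates,
$$(TY)_{a_1b_1}=-\sum_{a_2,b_2}u_{a_1b_2}\,Y_{a_2b_2}\,u_{a_2b_1}.$$
Iterating, and using $u_{ij}=u_{ij}^*$, we get
$$(T^nS)_{a_1b_1}=(-1)^n\sum_{\substack{a_2,\dots,a_{n+1}\\ b_2,\dots,b_{n+1}}}(u_{a_1b_2}\cdots u_{a_nb_{n+1}})\,S_{a_{n+1}b_{n+1}}\,(u_{a_2b_1}\cdots u_{a_{n+1}b_n})^*. \tag{4}$$
By freeness,
$$\tau(S_{ij}^*\,x\,S_{kl}\,z)=\delta_{ik}\delta_{jl}\,\tau(x)\tau(z)\qquad(x,z\in M). \tag{5}$$
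So when we pair (4) with $S$, only the terms with $a_{n+1}=a_1$ and $b_{n+1}=b_1$ survive.

Write $\rho(a_1,\dots,a_n)=(a_2,\dots,a_n,a_1)$, and also write $\rho$ for the unitary $e_a\mapsto e_{\rho a}$. By (H),
$$(-1)^n\langle S,T^nS\rangle=\sum_{a,b}P_{a,\rho b}\,\overline{P_{\rho a,b}}=\sum_{a,b}(P\rho)_{a,b}(P\rho)_{b,a}=\operatorname{Tr}(P\rho P\rho).$$
A rotated noncrossing pairing is noncrossing, so $\rho$ permutes the basis $(\xi_\pi)$ of the range of $P$. The last expression is thus the trace of $\rho^2$ on that range. This is the number of noncrossing pairings invariant under rotation by two steps.

For odd $n$ there are no pairings. For even $n$, every noncrossing pairing contains a pair of neighbours $\{i,i+1\}$. An invariant one then contains all the pairs $\{i+2j,i+2j+1\}$ modulo $n$. So the invariant pairings are exactly
$$\{1,2\}\{3,4\}\cdots\{n-1,n\}\qquad\text{and}\qquad\{2,3\}\{4,5\}\cdots\{n,1\},$$
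and these coincide only for $n=2$. This proves the first assertion.

Finally, $\|A_n\|_2^2=n^{-2}\sum_{0\le j,l<n}\langle T^jS,T^lS\rangle$. For fixed $j$, the term $l=j$ equals $N^2$. At most $(n-1)/2$ other indices $l$ have the parity of $j$, and each contributes at most $2$. The remaining terms vanish. This gives (3). ∎

Now regard $u$ and $S$ as $N^2$-tuples, so that $r_u(t)$ is defined as in Section 2.

**Lemma 2.** *For all $t>0$,*
$$r_u(t)\le\sqrt N/t\qquad\text{and}\qquad r_u(t)\le1+5N^2\sqrt t.$$

*Proof.* Let $B$ be the von Neumann algebra generated by the entries of $u+tS$. Let $E:M_N(\widetilde M)\to M_N(B)$ be the trace-preserving conditional expectation, which acts entrywise. Put
$$R=S-E(S),\qquad r=\|R\|_2=r_u(t).$$
Then $E(R)=0$, $\langle R,S\rangle=r^2$ and $\|R\|\le4N$. The entries of $R$ are self-adjoint, so $R^*=R^\top$.

Since $E$ fixes $u+tS$, we have $E(u)=u+tR$. Hence $tr=\|u-E(u)\|_2\le\sqrt N$, which is the first bound.

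Next, substitute $u=E(u)-tR$ into $1=E(u^*u)$. The cross terms vanish because $E(R)=0$. Therefore
$$1=E(u)^*E(u)+t^2E(R^*R)=1+t(u^*R+R^*u)+t^2\big(R^*R+E(R^*R)\big).$$
Cancel $1$, divide by $t$, and multiply on the left by $u$. This gives the exact identity
$$R-TR=-t\,u\big(R^*R+E(R^*R)\big).$$
It follows that $\|R-TR\|_2\le2t\|R\|\,\|R\|_2\le8Ntr$. Since $T$ is an isometry, $\|R-T^jR\|_2\le8Njtr$ for all $j\ge0$. Also $r^2=\langle R,S\rangle=\langle T^jR,T^jS\rangle$, so
$$\big|r^2-\langle R,T^jS\rangle\big|\le\|T^jR-R\|_2\,\|S\|_2\le8N^2jtr.$$
Averaging over $0\le j<n$ gives
$$r^2\le r\|A_n\|_2+4N^2(n-1)tr.$$
By (3), we conclude that
$$r\le1+\frac{N^2}{2n}+4N^2(n-1)t.$$
Taking $n=\lceil t^{-1/2}\rceil$ gives the second bound. ∎

*Proof of the theorem.* Let $m=N^2$. Apply a real orthogonal $m\times m$ matrix to the tuple $(u_{ij})$, chosen so that the resulting tuple $y$ has first entry
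$$y_1=N^{-1/2}(u_{11}+\dots+u_{NN}).$$
Then $y$ is self-adjoint and generates $M$. By (H), the $n$-th moment of $\sqrt N\,y_1$ is $\operatorname{Tr}P=|NC_2(n)|$. So $y_1$ is semicircular, and $\chi(y_1)>-\infty$.

The same orthogonal matrix sends $(S_{ij})$ to a standard free semicircular tuple $s$ free from $M$. The tuples $y+ts$ and $u+tS$ generate the same algebra, so $r_y=r_u$. By Lemma 2, for $0<\varepsilon<1$,
$$\int_\varepsilon^\infty r_y(t)^2\,\frac{dt}t\le\int_\varepsilon^1\big(1+5N^2\sqrt t\big)^2\,\frac{dt}t+\int_1^\infty\frac{N}{t^3}\,dt\le|\log\varepsilon|+C_N, \tag{6}$$
where $C_N=25N^4+20N^2+N/2$. Inserting (6) into (2) gives
$$\chi(y+\varepsilon s:s)\le\chi^*(y+\varepsilon s)\le(1-m)|\log\varepsilon|+C_N+\frac m2\log(2\pi e).$$
This is (1), so $M$ is strongly 1-bounded. ∎

The last display also holds for the canonical generators $(u_{ij})$, since $r_u=r_y$. They are thus 1-bounded in both the microstates and the non-microstates sense, as in [BV].

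## 4. Complements

Nothing in this section is needed for the theorem.

### 4.1. Avoiding the inequality $\chi\le\chi^*$

One can pass directly from (6) to Jung's original definition of 1-boundedness by covering numbers. The argument is in the spirit of [JP].

Fix $L>\max_i\|y_i\|$. Let $\Gamma_L(y;l,k,\gamma)$ be the set of $m$-tuples of self-adjoint $k\times k$ matrices of norm at most $L$ whose normalized moments up to degree $l$ are within $\gamma$ of those of $y$. Let $K_\varepsilon$ denote the covering number by open $\varepsilon$-balls for the norm $\|Y\|_2^2=\sum_i k^{-1}\operatorname{Tr}(Y_i^*Y_i)$. Set
$$\mathbb K_\varepsilon(y)=\inf_{l,\gamma}\ \limsup_{k\to\infty}\ k^{-2}\log K_\varepsilon\big(\Gamma_L(y;l,k,\gamma)\big).$$
Then $y$ is 1-bounded exactly when $\mathbb K_\varepsilon(y)\le|\log\varepsilon|+O(1)$ as $\varepsilon\to0$ [J1, Section 1]. So the following bound can replace (2).

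**Proposition 3.** *For every self-adjoint $m$-tuple $y$ and every $\varepsilon>0$,*
$$\mathbb K_\varepsilon(y)\le\int_\eta^\infty r_y(t)^2\,\frac{dt}t,\qquad\text{where }\eta=\frac{\varepsilon}{4\sqrt m}.$$

*Proof.* We may assume $\mathbb K_\varepsilon(y)>0$. A maximal $\varepsilon$-separated set is an $\varepsilon$-net. Hence, along some sequence $k\to\infty$, there are $\varepsilon$-separated sets $\Omega_k\subset\Gamma_L(y;l_k,k,1/l_k)$ with $l_k\to\infty$ and $\liminf k^{-2}\log|\Omega_k|\ge\mathbb K_\varepsilon(y)$.

Let $Y$ be uniform on $\Omega_k$. Let $G$ be an independent GUE $m$-tuple, normalized so that $kG$ is a standard Gaussian vector for $\|\cdot\|_2$. With probability tending to $1$ we have $\|G\|_2<2\sqrt m$. In that event $Y$ is the unique point of $\Omega_k$ nearest to $Y+\eta G$. By Fano's inequality, the mutual information satisfies
$$I(Y;Y+\eta G)\ge(1-o(1))\log|\Omega_k|-\log2.$$

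For a bounded random vector $Z$ and an independent standard Gaussian vector $W$, de Bruijn's identity in the form of [GSV] states that
$$I(Z;Z+\eta W)=\int_\eta^\infty\mathbb E\big|Z-\mathbb E[Z\mid Z+tW]\big|^2\,\frac{dt}{t^3}.$$
With $Z=kY$ and $W=kG$, this becomes
$$k^{-2}I(Y;Y+\eta G)=\int_\eta^\infty d_k(t)\,\frac{dt}{t^3},\qquad d_k(t)=\mathbb E\big\|Y-\mathbb E[Y\mid Y+tG]\big\|_2^2\le mL^2.$$

GUE matrices are asymptotically free from any deterministic sequence with a limit law [NS, Lecture 22]. This applies to every choice of one point from each $\Omega_k$, so the convergence of expected moments is uniform over $\Omega_k$. Thus, for each $m$-tuple $p$ of noncommutative polynomials,
$$d_k(t)\le\mathbb E\|Y-p(Y+tG)\|_2^2\longrightarrow\|y-p(y+ts)\|_2^2.$$
The infimum of the limit over $p$ is $\|y-E_t(y)\|_2^2=t^2r_y(t)^2$. So $\limsup_k d_k(t)\le t^2r_y(t)^2$, and the reverse Fatou lemma finishes the proof. ∎

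### 4.2. The spectral measure

Lemma 1 determines the spectral measure of the unitary $T$ in the vector $S$. Comparing Fourier coefficients shows that this measure on the unit circle is
$$\delta_{1}+\delta_{-1}+(N^2-4\cos^2\theta)\,\frac{d\theta}{2\pi}.$$
The derivative of $u^\top u=1$ in the direction $Y$ is $u^\top Y+Y^\top u=u^*(Y-TY)$. This explains why one lemma replaces two parts of [BV]. The atom of mass one at $1$ corresponds to the rank condition, and the bounded density corresponds to the determinant condition.
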